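\documentclass[twoside,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\uh}{\upharpoonright}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\NWD}{\mathrm{NWD}}
\newcommand{\BS}{\omega^{\omega}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}

\begin{document}
\title{Cofinal types of $\sigma$-ideals of compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that under Tukey reducibility there is no greatest $G_\delta$ $\sigma$-ideal of compact sets and no greatest analytic basic order. In fact, no Polish semilattice lies above all $G_\delta$ $\sigma$-ideals of compact sets; in particular $\ell_1$ does not. The Tukey types of these ideals have a cofinal chain of length $\omega_1$.
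\end{abstract}

\maketitle

\section{Introduction}

\noindent
Many comparisons between measure and category rest on a comparison of directed orders. One writes $P\le_T Q$, and says that $P$ is Tukey reducible to $Q$, if some map from $P$ to $Q$ takes unbounded sets to unbounded sets. Fremlin \cite{Fr} proved that the ideal of compact null sets is reducible to the ideal $\NWD$ of compact nowhere dense sets, and that $\NWD$ is reducible to the lattice $\ell_1$. The second reduction refines the inequality between the additivities of measure and category. Louveau and Veli\v{c}kovi\'c \cite{LV} went on to study definable ideals in general. Two classes stand out: the analytic $P$-ideals on $\omega$, and the analytic (equivalently, $G_\delta$) $\sigma$-ideals of compact sets. Solecki and Todorcevic \cite{ST} united them in the class of analytic basic orders.

The first class has a greatest Tukey type. By a theorem of Todorcevic, it is the type of $\ell_1$. Louveau and Veli\v{c}kovi\'c asked whether $\NWD$ plays the same role in the second class. Solecki \cite{So11} showed that $\NWD$ is above all $G_\delta$ ideals with his property $(*)$, which the familiar examples share. On the other hand, M\'atrai \cite{Ma} found an ideal without this property, and Moore and Solecki \cite{MS} obtained a $G_\delta$ $\sigma$-ideal strictly above $\NWD$. This leaves three questions. Is there a greatest $G_\delta$ $\sigma$-ideal of compact sets? Is $\ell_1$ at least an upper bound for these ideals? Is there a greatest analytic basic order? See \cite{LV,ST} and the survey \cite{So15} for background. We know of no earlier answer to any of them.

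We answer all three in the negative. To each countable ordinal $\alpha>0$ we attach a $G_\delta$ $\sigma$-ideal of compact sets $J_\alpha$. Our main theorem says that if $D$ is any Polish space with a continuous join operation, then $J_\alpha\not\le_T D$ for some $\alpha$. For $D=\ell_1$ one can take $\alpha=\omega$. No definability assumption is placed on the reductions.

The method is related to the work of Kjos-Hanssen, Nies, Stephan and Yu \cite{KNSY} on lowness for higher Kurtz randomness, which is an effective version of the cofinality problem for closed null sets. They cover a closed null set by tracing a code for it, so that only a few approximations have to be put together. They also show, by a fusion of what they call clumpy trees, that a function can be traced in a weak sense on a perfect tree which remains large. Largeness is demanded only at sparse places, and in between one is free to decide values of the function. We use the first idea, and our fusion resembles theirs. Given a candidate reduction, we trace it along a perfect set which is too large to belong to $J_\alpha$, and the trace yields an upper bound in $D$.

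The difficulty is that a demand which can be postponed at will does not define a $G_\delta$ ideal. We therefore let each of the two branches above a splitting node announce where the other one is to be read next, while an ordinal below $\alpha$ counts down. This is similar to pointer chasing in communication complexity \cite{PS}. A compact set has room for only finitely many such exchanges at each node. Still, for large $\alpha$ the exchanges last long enough to meet the continuity requirements of the join of $D$.

Thereafter we prove two positive results. The $G_\delta$ $\sigma$-ideals of compact sets have a cofinal chain of length $\omega_1$ under $\le_T$. Moreover, the inequalities between cardinal invariants that would follow from a reduction to $\ell_1$ hold for every Polish semilattice.

\section{Preliminaries}

\noindent
For the descriptive set theory used here we refer to Kechris \cite{Ke}.

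The letters $s,t,u,v,w$ denote strings in $\omega^{<\omega}$, and $\sigma,\tau$ denote binary strings. We write $s\preceq t$ if $t$ extends $s$, and $[s]$ for the basic open set given by $s$. For a Polish space $X$, let $\KK(X)$ be the Polish space of its compact subsets with the Vietoris topology. If $K\in\KK(\BS)$, then
$$T_K=\{y\uh n\mid y\in K,\ n\in\omega\}$$
is a finitely branching tree. The sets $\{L\mid T_L\cap\omega^{\le l}=T_K\cap\omega^{\le l}\}$, for $l\in\omega$, form a base of open neighborhoods of $K$.

A nonempty family $I\subseteq\KK(X)$ is a \emph{$\sigma$-ideal} in $X$ if it contains every compact set that is covered by countably many members of $I$. Thus our $\sigma$-ideals always consist of compact sets. They are ordered by inclusion.

A subset of a partial order is \emph{bounded} if it has an upper bound. A map $F:P\to Q$ is \emph{Tukey} if the preimage of each bounded set is bounded, and $P\le_T Q$ means that such a map exists. This relation is transitive.

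\begin{definition}
A \emph{Polish semilattice} is a nonempty partial order $D$ with a Polish topology such that any $x,y\in D$ have a least upper bound $x\vee y$, and $\vee:D\times D\to D$ is continuous.
\end{definition}

\noindent
The order of a Polish semilattice is closed, since $x\le y$ if and only if $x\vee y=y$. Examples are the $G_\delta$ $\sigma$-ideals, and $\ell_1$ with the coordinatewise order.

Following \cite{ST}, a partial order with a separable metrizable topology is \emph{basic} if it has a continuous join, each bounded sequence has a convergent subsequence, and each convergent sequence has a bounded subsequence. Every $\sigma$-ideal is basic: the compact subsets of a compact set form a compact space, and $K\cup\bigcup_nK_n$ is compact whenever $K_n\to K$.

We quote four known theorems. They are needed for the corollaries and the positive results, but not for the main theorem.

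\begin{theorem}\label{thm:Gdelta}
Let $X$ be compact and metrizable, and let $I\subseteq \KK(X)$.
\begin{enumerate}
\item {\rm (Kechris, Louveau and Woodin \cite{KLW})} If $I$ is an analytic $\sigma$-ideal, then $I$ is $G_\delta$.
\item {\rm (Dougherty and Kechris, Louveau; see \cite{MZ})} If $I$ is nonempty, $G_\delta$, and closed under compact subsets and finite unions, then $I$ is a $\sigma$-ideal.
\end{enumerate}
\end{theorem}

\begin{theorem}[Solecki and Todorcevic \cite{ST}]\label{thm:ST}
If the topology of a basic order is analytic, then it is Polish. So every analytic basic order is a Polish semilattice.
\end{theorem}

\begin{theorem}[Todorcevic; see \cite{LV}]\label{thm:Pideal}
Every analytic $P$-ideal on $\omega$ is Tukey reducible to $\ell_1$.
\end{theorem}

\noindent
A \emph{trace} is a sequence of sets $S=(S_n)_{n\in\omega}$ with $|S_n|\le 2^n$. It \emph{captures} a function $h$ if $h(n)\in S_n$ for all but finitely many $n$. Let $\NN$ be the ideal of Lebesgue null sets.

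\begin{theorem}[Bartoszy\'nski; see \cite{BJ}]\label{thm:Bart}
Any set of fewer than $\add(\NN)$ functions in $\BS$ is captured by a single trace. There is a family of $\cof(\NN)$ traces such that each function in $\BS$ is captured by one of them.
\end{theorem}

It will be convenient to have codes for ideals in Cantor space. Let $\mathcal C$ be the space of sequences $a=(a_n)_{n\in\omega}$, where each $a_n$ is a family of clopen subsets of $2^\omega$. With the product topology, $\mathcal C$ is a copy of Cantor space. Put
$$I_a=\{K\in\KK(2^\omega)\mid \forall n\,\exists C\in a_n\ (K\subseteq C)\}.$$
The relation $K\in I_a$ is $G_\delta$ in $(K,a)$. The next proposition consists of routine facts.

\begin{proposition}\label{prop:normal}
\begin{enumerate}
\item Every $G_\delta$ $\sigma$-ideal in $2^\omega$ has the form $I_a$.
\item Every $G_\delta$ $\sigma$-ideal in a Polish space is Tukey reducible to a $G_\delta$ $\sigma$-ideal in $2^\omega$ that contains all singletons.
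\end{enumerate}
\end{proposition}

\begin{proof}
(1). Let $I=\bigcap_nO_n$ with each $O_n$ open. Let $O_n'$ be the set of $K$ all of whose compact subsets belong to $O_n$. The complement of $O_n'$ is the projection of a compact set, so $O_n'$ is open. Also $I\subseteq O'_n$. Let $a_n$ consist of the clopen members of $O'_n$. Clearly $I_a\subseteq I$. Every compact set is a limit of clopen supersets, so $I\subseteq I_a$.

(2). Let $I$ be a $G_\delta$ $\sigma$-ideal in $X$. Embed $X$ in a nonempty compact metrizable space $Y$. Since $\KK(X)$ is $G_\delta$ in $\KK(Y)$, the family $I$ is a $G_\delta$ $\sigma$-ideal in $Y$. Take a continuous surjection $\varphi:2^\omega\to Y$. Then $\{K\mid \varphi(K)\in I\}$ is a $G_\delta$ $\sigma$-ideal in $2^\omega$, and $K\mapsto\varphi^{-1}(K)$ is a Tukey map from $I$ into it. So we may assume that $I=I_a$.

For compact $L\subseteq 2^\omega\times2^\omega$, let $L^\sigma=\{x\mid \{x\}\times[\sigma]\subseteq L\}$, and put $I'=\{L\mid\forall\sigma\,(L^\sigma\in I)\}$. For clopen $C$, the condition $L^\sigma\subseteq C$ is open in $L$ by compactness. Hence $I'$ is $G_\delta$. If $L\subseteq\bigcup_nL_n$, then $L^\sigma\subseteq\bigcup_{n,\tau}L_n^\tau$ by the Baire category theorem. Hence $I'$ is a $\sigma$-ideal in a copy of $2^\omega$. It contains all singletons, and $K\mapsto K\times 2^\omega$ is a Tukey map from $I$ to $I'$.
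\end{proof}

\section{Forks and their ideals}

\noindent
Throughout this section $\alpha>0$ is a countable ordinal. Fix an injection $(u,\gamma)\mapsto\langle u,\gamma\rangle$ from $\omega^{<\omega}\times\alpha$ into $\omega\setminus\{0\}$. The forks defined next play a role similar to that of the fat levels of the clumpy trees in \cite{KNSY}.

\begin{definition}\label{def:fork}
Let $t$ be a string. Given a sequence $(u_1,\gamma_1),\dots,(u_m,\gamma_m)$ in $\omega^{<\omega}\times\alpha$, put
$$u_0=t,\qquad v_0=t\cat 0,\qquad v_j=u_{j-1}\cat\langle u_j,\gamma_j\rangle\quad(1\le j\le m).$$
The sequence is a \emph{relay from $t$} if $\gamma_1>\dots>\gamma_m$ and $u_j\succeq v_{j-1}$ for $1\le j\le m$. If it is a relay and $m\geq 1$, then the pair $(u_m,v_m)$ is called an \emph{$\alpha$-fork at $t$}.
\end{definition}

\noindent
Thus $v_j$ is obtained from $u_{j-1}$ by appending a single number, which names $u_j$ and $\gamma_j$. The strings of a relay form two chains,
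\begin{align*}
t\cat0&=v_0\preceq u_1\prec v_2\preceq u_3\prec\cdots,\\
t\cat\langle u_1,\gamma_1\rangle&=v_1\preceq u_2\prec v_3\preceq u_4\prec\cdots.
\end{align*}
One chain ends with $u_m$ and the other with $v_m$. So the two strings of a fork at $t$ are incomparable proper extensions of $t$, and each $v_j$ is an initial segment of one of them. We say that a tree \emph{contains} a fork if it contains both strings.

\begin{lemma}\label{lem:finite}
Let $K\in\KK(\BS)$ and let $t$ be a string. Then $T_K$ contains only finitely many $\alpha$-forks at $t$. For all $L$ in some neighborhood of $K$, the trees $T_L$ and $T_K$ contain the same $\alpha$-forks at $t$.
\end{lemma}

\begin{proof}
Say that a relay from $t$ \emph{runs in} a tree $T$ if $v_1,\dots,v_m\in T$. The fork given by a nonempty relay is contained in $T$ if and only if the relay runs in $T$ and $u_m\in T$.

The relays that run in $T_K$, including the empty one, form a tree under extension. This tree is finitely branching, because a next term $(u_{m+1},\gamma_{m+1})$ must be named by the last entry of an immediate successor of $u_m$ in $T_K$. It has no infinite branch, because the ordinals decrease. By K\"onig's lemma it is finite. This proves the first assertion.

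Choose $l$ greater than $|t|$ and greater than the lengths of all strings $u_j$ in these finitely many relays. Suppose $T_L\cap\omega^{\le l}=T_K\cap\omega^{\le l}$. If a relay of length $m\ge 0$ runs in both trees, then $|u_m|<l$, so $u_m$ has the same immediate successors in both. By induction on length, the same relays run in $T_L$ and in $T_K$. For each of them, $u_m\in T_L$ if and only if $u_m\in T_K$. The second assertion follows.
\end{proof}

\begin{definition}
\begin{enumerate}
\item An \emph{$\alpha$-scheme} is a family of strings $(t_\sigma)_{\sigma\in2^{<\omega}}$ such that $(t_{\sigma0},t_{\sigma1})$ is an $\alpha$-fork at $t_\sigma$ for every $\sigma$. Its \emph{root} is $t_\emptyset$.
\item $J_\alpha$ is the set of $K\in\KK(\BS)$ for which there is no $\alpha$-scheme with all of its strings in $T_K$.
\end{enumerate}
\end{definition}

\noindent
The ideals of \cite{Ma,MS} are also obtained by excluding a family of perfect sets together with their portions. What is particular to $J_\alpha$ is the use of relays.

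\begin{proposition}\label{prop:ideal}
$J_\alpha$ is a $G_\delta$ $\sigma$-ideal in $\BS$ which contains all singletons.
\end{proposition}

\begin{proof}
Since a fork consists of incomparable strings, $J_\alpha$ contains all sets with at most one element.

Suppose $K$ and $K_0,K_1,\dots$ are compact, $K\subseteq\bigcup_nK_n$, and $(t_\sigma)$ is an $\alpha$-scheme in $T_K$. Let
$$P=\bigcap_n\bigcup_{|\sigma|=n}[t_\sigma].$$
Then $P$ is a copy of Cantor space, and the nonempty sets $P\cap[t_\sigma]$ form a base for it. As $K$ is closed, $P\subseteq K$. By the Baire category theorem, $P\cap[t_\sigma]\subseteq K_n$ for some $\sigma$ and $n$. Then $(t_{\sigma\tau})_{\tau\in2^{<\omega}}$ is an $\alpha$-scheme in $T_{K_n}$, so $K_n\notin J_\alpha$. Hence $J_\alpha$ is a $\sigma$-ideal.

Let $F_{t,n}$ be the set of $K$ such that $T_K$ includes a family $(t_\sigma)_{|\sigma|\le n}$ with $t_\emptyset=t$ that satisfies the fork condition for all $|\sigma|<n$. We show by induction on $n$ that all these sets are clopen. This is clear for $F_{t,0}=\{K\mid t\in T_K\}$. Next, $K\in F_{t,n+1}$ if and only if $T_K$ contains an $\alpha$-fork $(u,v)$ at $t$ with $K\in F_{u,n}\cap F_{v,n}$. By Lemma~\ref{lem:finite}, every point of $\KK(\BS)$ has a neighborhood on which $F_{t,n+1}$ agrees with a fixed finite union of sets $F_{u,n}\cap F_{v,n}$. So $F_{t,n+1}$ is clopen.

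By the same lemma, for given $K$, $t$ and $n$ only finitely many families witness $K\in F_{t,n}$. By K\"onig's lemma, there is an $\alpha$-scheme with root $t$ in $T_K$ if and only if $K\in\bigcap_nF_{t,n}$. So the complement of $J_\alpha$ is the $F_\sigma$ set $\bigcup_t\bigcap_nF_{t,n}$.
\end{proof}

\section{Traceability along schemes}

\noindent
We now show how to decide values of a function while building forks. Fix an arbitrary function $e:\BS\to\BS$. Since $e$ need not be measurable, we use category to say what deciding means, as in the proof of Blumberg's theorem \cite{Bl}.

\begin{definition}
We write $t\Vdash s$, and say that $t$ \emph{forces} $s$, if $e^{-1}([s])\cap[t']$ is nonmeager for every $t'\succeq t$.
\end{definition}

\noindent
A string may force two incomparable strings. This will do no harm.

\begin{lemma}\label{lem:force}
We have $\emptyset\Vdash\emptyset$. If $t\Vdash s$, then
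\begin{enumerate}
\item every extension of $t$ forces $s$;
\item there is $y\in[t]$ with $e(y)\in[s]$;
\item there are $t'\succeq t$ and $k\in\omega$ with $t'\Vdash s\cat k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is the Baire category theorem, and (1) and (2) are immediate. For (3), choose $k$ such that $A=e^{-1}([s\cat k])\cap[t]$ is nonmeager. Let $U$ be the union of the sets $[u]$ with $u\succeq t$ and $A\cap[u]$ meager. Then $A\cap U$ is meager, so the open set $U$ is not dense in $[t]$. Any $t'\succeq t$ with $[t']\cap U=\emptyset$ forces $s\cat k$.
\end{proof}

Let $Q$ be a finite nonempty set. A \emph{$Q$-tuple} is a family $\bar s=(s_q)_{q\in Q}$ of strings of a common length $|\bar s|$. A \emph{tree of $Q$-tuples} is a set $B$ of $Q$-tuples which is closed under truncating all coordinates to a shorter common length. If $B$ is well-founded, define
$$r_B(\bar s)=\sup\{r_B(\bar s')+1\mid \bar s'\in B\text{ properly extends }\bar s\}$$
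for all $Q$-tuples $\bar s$. In particular $r_B(\bar s)=0$ for $\bar s\notin B$. The largest value of $r_B$ is taken at the tuple of length $0$. It is a countable ordinal, denoted by $\rank(B)$.

The following lemma is one step of the fusion. It allows us to split finitely many nodes and to go on deciding values on all the new branches until a prescribed well-founded tree has been left.

\begin{lemma}\label{lem:step}
Let $\alpha$ be a countable limit ordinal, and let $B$ be a well-founded tree of $(Q\times2)$-tuples with $\rank(B)<\alpha$. Suppose $(s_q)_{q\in Q}$ is a $Q$-tuple and $t_q\Vdash s_q$ for each $q$. Then there are $\alpha$-forks $(t_{q,0},t_{q,1})$ at $t_q$, for $q\in Q$, and a $(Q\times2)$-tuple $(s_{q,i})\notin B$ such that
$$s_{q,i}\succeq s_q\quad\text{and}\quad t_{q,i}\Vdash s_{q,i}\qquad(q\in Q,\ i<2).$$
\end{lemma}

\begin{proof}
For each $q$ we build a relay from $t_q$, with strings $u^q_j$ and $v^q_j$ as in Definition~\ref{def:fork}. The ordinals $\gamma_j$ are the same for all $q$. Each round adds two terms to every relay. After round $k$ we have a $(Q\times 2)$-tuple $\bar s^k$ such that
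\begin{equation}\label{eq:inv}
u^q_{2k}\Vdash s^k_{q,0}\quad\text{and}\quad v^q_{2k}\Vdash s^k_{q,1}\qquad(q\in Q).
\end{equation}

\medskip\noindent
Round $0$. Let $s^0_{q,0}=s^0_{q,1}=s_q$. Since $u^q_0=t_q$ and $v^q_0=t_q\cat0$, condition \eqref{eq:inv} holds.

\medskip\noindent
Round $k\ge1$. Let $\delta_k=r_B(\bar s^{k-1})$. Using ordinal arithmetic, put
$$\gamma_{2k-1}=2\cdot\delta_k+1,\qquad\gamma_{2k}=2\cdot\delta_k.$$
Both ordinals are below $\delta_k+\omega$, and hence below $\alpha$. Now treat each $q$ as follows.

By Lemma~\ref{lem:force}, choose $u^q_{2k-1}\succeq v^q_{2k-2}$ forcing a one-term extension $s^k_{q,1}$ of $s^{k-1}_{q,1}$. This determines
$$v^q_{2k-1}=u^q_{2k-2}\cat\langle u^q_{2k-1},\gamma_{2k-1}\rangle,$$
which forces $s^{k-1}_{q,0}$ because $u^q_{2k-2}$ does. Next choose $u^q_{2k}\succeq v^q_{2k-1}$ forcing a one-term extension $s^k_{q,0}$ of $s^{k-1}_{q,0}$. This determines
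$$v^q_{2k}=u^q_{2k-1}\cat\langle u^q_{2k},\gamma_{2k}\rangle,$$
which forces $s^k_{q,1}$. So \eqref{eq:inv} holds for $k$.

If $\bar s^k\notin B$, we stop. Otherwise we go on to round $k+1$.

\medskip
Whenever we go on from a round $k\geq 1$, the tuple $\bar s^k$ belongs to $B$ and properly extends $\bar s^{k-1}$. Hence $\delta_{k+1}<\delta_k$, and so $\gamma_{2k+1}<\gamma_{2k}$. It follows that the sequences we build are relays, and that we stop at some round $k\ge1$. Take $(t_{q,0},t_{q,1})=(u^q_{2k},v^q_{2k})$ and $s_{q,i}=s^k_{q,i}$.
\end{proof}

\noindent
We can now carry out the fusion. The point of the next proposition is that the ordinal depends only on $D$, and not on the function $f$.

\begin{proposition}\label{prop:fusion}
Let $D$ be a Polish semilattice. Then every sufficiently large countable limit ordinal $\alpha$ has the following property. For each function $f:\BS\to D$ there are an $\alpha$-scheme $(t_\sigma)$ and points $y_\sigma\in[t_\sigma]$ such that $\{f(y_\sigma)\mid\sigma\in2^{<\omega}\}$ is bounded in $D$.

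If $D=\ell_1$, then $\alpha=\omega$ has this property.
\end{proposition}

\begin{proof}
Fix a compatible complete metric $\rho$ on $D$ and a continuous surjection $\pi:\BS\to D$. For $n\ge1$ and strings $w$ and $s_\sigma$ ($\sigma\in2^n$) of a common length, let
$$Z_n(w,\bar s)=\Big\{\pi(x)\vee\bigvee_{\sigma\in2^n,\,i<3}\pi(x_{\sigma,i})\ \Big|\ x\in[w],\ x_{\sigma,i}\in[s_\sigma]\Big\}.$$
Let $B_n$ be the set of tuples $(w,\bar s)$ for which $Z_n(w,\bar s)$ has diameter greater than $2^{-n}$. Truncating a tuple can only enlarge $Z_n$, so $B_n$ is a tree. An infinite branch of $B_n$ would give a point of discontinuity of the map
$$(x,(x_{\sigma,i}))\mapsto\pi(x)\vee\bigvee_{\sigma,i}\pi(x_{\sigma,i}).$$
So $B_n$ is well-founded. Let $\alpha$ be any countable limit ordinal with $\rank(B_n)<\alpha$ for all $n$. For $x\in\BS$, the set
$$B_n^x=\{\bar s\mid(x\uh|\bar s|,\bar s)\in B_n\}$$
is a tree that embeds into $B_n$. So it is well-founded, and its rank is also less than $\alpha$.

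Now let $f:\BS\to D$ be given. Choose $e:\BS\to\BS$ with $\pi\circ e=f$, and let $\Vdash$ refer to $e$. By recursion on $|\sigma|$ we define strings $t_\sigma,s_\sigma$ and points $y_\sigma$ such that
$$t_\sigma\Vdash s_\sigma,\qquad y_\sigma\in[t_\sigma],\qquad e(y_\sigma)\in[s_\sigma],$$
and such that $|s_\sigma|$ depends only on $|\sigma|$. We write
$$z_n=\bigvee_{|\sigma|\le n}f(y_\sigma).$$

\medskip\noindent
Stage $0$. Let $t_\emptyset=s_\emptyset=\emptyset$, and let $y_\emptyset$ be arbitrary.

\medskip\noindent
Stage $n\ge1$. Choose $x_n$ with $\pi(x_n)=z_{n-1}$. Apply Lemma~\ref{lem:step} with $Q=2^{n-1}$ and $B=B_n^{x_n}$, identifying $Q\times2$ with $2^n$. For each $\sigma\in2^{n-1}$ we obtain an $\alpha$-fork $(t_{\sigma0},t_{\sigma1})$ at $t_\sigma$, and strings $s_{\sigma i}\succeq s_\sigma$ with $t_{\sigma i}\Vdash s_{\sigma i}$. The tuple $\bar s_n=(s_\tau)_{\tau\in2^n}$ is not in $B_n^{x_n}$. Choose the points $y_\tau$, for $\tau\in 2^n$, by Lemma~\ref{lem:force}(2).

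\medskip
This defines an $\alpha$-scheme $(t_\sigma)$. Let $n\ge1$. The set $Z_n(x_n\uh|\bar s_n|,\bar s_n)$ has diameter at most $2^{-n}$. It contains $z_n$, as we see by taking $x=x_n$ and $x_{\sigma,i}=e(y_\sigma)$ for all $i<3$. It also contains $z_{n+1}$: take $x=x_n$ and
$$x_{\sigma,0}=e(y_{\sigma0}),\qquad x_{\sigma,1}=e(y_{\sigma1}),\qquad x_{\sigma,2}=e(y_\sigma),$$
all of which lie in $[s_\sigma]$. Therefore $\rho(z_n,z_{n+1})\le2^{-n}$, and the increasing sequence $(z_n)$ converges to some $z\in D$. Since the order is closed, $z_n\le z$ for all $n$. So $f(y_\sigma)\le z$ for all $\sigma$.

Finally let $D=\ell_1$, with the metric given by the norm. As for any complete separable metric space, we can choose $\pi$ so that $\pi([s])$ has diameter at most $2^{-|s|}$ for all $s\ne\emptyset$. We have
$$\|a\vee b-a'\vee b'\|\le\|a-a'\|+\|b-b'\|.$$
So for tuples of length $l\ge1$ the diameter of $Z_n(w,\bar s)$ is at most $(3\cdot2^n+1)2^{-l}$. Hence each $B_n$ has finite rank, and we may take $\alpha=\omega$.
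\end{proof}

\section{Upper bounds in the Tukey order}

\begin{theorem}\label{thm:main}
For every Polish semilattice $D$, we have $J_\alpha\not\le_TD$ for all sufficiently large countable limit ordinals $\alpha$. Moreover, $J_\omega\not\le_T\ell_1$.
\end{theorem}

\begin{proof}
Let $\alpha$ have the property in Proposition~\ref{prop:fusion}, and suppose that $F:J_\alpha\to D$ is a Tukey map. Since $J_\alpha$ contains all singletons, we can define $f(y)=F(\{y\})$. We obtain an $\alpha$-scheme $(t_\sigma)$ and points $y_\sigma\in[t_\sigma]$ such that the values $F(\{y_\sigma\})$ are bounded in $D$. Then the singletons $\{y_\sigma\}$ have an upper bound $K\in J_\alpha$. But $y_\sigma\in K$ implies $t_\sigma\in T_K$. So the whole scheme lies in $T_K$, contrary to the definition of $J_\alpha$.
\end{proof}

\begin{corollary}\label{cor:notop}
No analytic basic order is Tukey above all $G_\delta$ $\sigma$-ideals of compact subsets of $2^\omega$, or even above all those that contain every singleton. In particular, there is no greatest analytic $\sigma$-ideal of compact sets and no greatest analytic basic order.
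\end{corollary}

\begin{proof}
An analytic basic order $D$ is a Polish semilattice by Theorem~\ref{thm:ST}. Take $\alpha$ with $J_\alpha\not\le_TD$. By Propositions \ref{prop:ideal} and \ref{prop:normal}, $J_\alpha\le_TI$ for some $G_\delta$ $\sigma$-ideal $I$ in $2^\omega$ containing all singletons. Then $I\not\le_TD$. For the last sentence, recall that analytic $\sigma$-ideals are analytic basic orders.
\end{proof}

\begin{corollary}
There is a $G_\delta$ $\sigma$-ideal of compact subsets of $2^\omega$, containing all singletons, which is Tukey reducible neither to $\ell_1$ nor to any analytic $P$-ideal.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:normal} to $J_\omega$, and use Theorems \ref{thm:main} and~\ref{thm:Pideal}.
\end{proof}

\noindent
We next determine how many ideals are needed to form a cofinal family. Let
$$A=\{a\in\mathcal C\mid I_a\text{ is a $\sigma$-ideal}\}.$$
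By Theorem~\ref{thm:Gdelta}(2), $a\in A$ if and only if $\emptyset\in I_a$ and $K\cup L\in I_a$ for all $K,L\in I_a$. So $A$ is coanalytic.

\begin{lemma}\label{lem:sum}
If $E\subseteq A$ is analytic, then there is a $G_\delta$ $\sigma$-ideal $H$ such that $I_a\le_TH$ for all $a\in E$. In particular, any countably many $G_\delta$ $\sigma$-ideals are Tukey below a single one.
\end{lemma}

\begin{proof}
We may assume $E\neq\emptyset$. Take a continuous surjection $\psi:\BS\to E$. Write $K_x$ for the section of $K\subseteq\BS\times2^\omega$ at $x$, and let
$$H=\{K\in\KK(\BS\times2^\omega)\mid\forall x\ (K_x\in I_{\psi(x)})\}.$$
This is a $\sigma$-ideal. For each $x$, the map $L\mapsto\{x\}\times L$ from $I_{\psi(x)}$ to $H$ is Tukey, since $\{x\}\times L\subseteq K$ implies $L\subseteq K_x$.

The complement of $H$ is the union of the sets
$$M_n=\{K\mid\exists x\,\forall C\in\psi(x)_n\ (K_x\not\subseteq C)\},$$
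so it suffices to prove that each $M_n$ is closed. Suppose $K^j\to K$, and $x_j$ witnesses $K^j\in M_n$. Since $\emptyset\in I_{\psi(x_j)}$, the section $K^j_{x_j}$ is nonempty. So $x_j$ lies in the projection of the compact set $K\cup\bigcup_iK^i$. Passing to a subsequence, we may assume $x_j\to x$. Let $C\in\psi(x)_n$. For all large $j$ we have $C\in\psi(x_j)_n$, and so there is $y_j\in K^j_{x_j}\setminus C$. Any cluster point of $(y_j)$ lies in $K_x\setminus C$. Thus $x$ witnesses $K\in M_n$.

The last assertion follows by Proposition~\ref{prop:normal}, since countable sets are analytic.
\end{proof}

\begin{theorem}\label{thm:chain}
There is a strictly $\le_T$-increasing sequence $(H_\xi)_{\xi<\omega_1}$ of $G_\delta$ $\sigma$-ideals of compact sets such that every $G_\delta$ $\sigma$-ideal of compact sets is Tukey reducible to some $H_\xi$.
\end{theorem}

\begin{proof}
Being coanalytic, $A$ is a union of Borel sets $E_\xi$ for $\xi<\omega_1$. Suppose $H_\eta$ has been defined for $\eta<\xi$. By Lemma~\ref{lem:sum}, there is a $G_\delta$ $\sigma$-ideal $H$ above all these $H_\eta$ and above all $I_a$ with $a\in E_\xi$. By Theorem~\ref{thm:main}, there is $\alpha$ with $J_\alpha\not\le_TH$. Let $H_\xi$ be a $G_\delta$ $\sigma$-ideal above both $H$ and $J_\alpha$. Then $H_\eta\le_TH_\xi$ and $H_\xi\not\le_TH_\eta$ for all $\eta<\xi$. The sequence is cofinal by Proposition~\ref{prop:normal}.
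\end{proof}

\noindent
We do not know whether the analytic basic orders also have a cofinal chain of length $\omega_1$. We can show, however, that their cardinal invariants obey the same bounds as those of $\ell_1$. Like the lowness theorem of \cite{KNSY}, the proof uses both domination and tracing. Here the function to be traced depends on the dominating function, and this is why the argument does not yield a Tukey map.

\begin{proposition}
Let $D$ be a Polish semilattice. Then $D$ has a cofinal subset of size at most $\cof(\NN)$, and every subset of $D$ of size less than $\add(\NN)$ is a countable union of bounded sets.
\end{proposition}

\begin{proof}
Let $\rho$ and $\pi$ be as in the proof of Proposition~\ref{prop:fusion}. Fix $g\in\BS$, and let $X_g=\{x\mid\forall n\ x(n)\le g(n)\}$. Since $X_g$ is compact, uniform continuity gives numbers $l_0<l_1<\cdots$ such that
$$\rho\Big(\bigvee_{i<2^{n+2}}\pi(x_i),\ \bigvee_{i<2^{n+2}}\pi(x'_i)\Big)\le2^{-n}$$
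whenever $x_i,x_i'\in X_g$ and $x_i\uh l_n=x'_i\uh l_n$ for all $i$. We identify strings with numbers. For a trace $S$, let
$$X_{g,S}=\{x\in X_g\mid\forall n\ (x\uh l_n\in S_n)\}.$$

We claim that $\pi(X_{g,S})$ is bounded. We may assume that $X_{g,S}$ is nonempty. Choose finite sets $Y_0\subseteq Y_1\subseteq\dots\subseteq X_{g,S}$ with $|Y_n|<2^{n+1}$ such that each member of $X_{g,S}$ agrees below $l_n$ with a member of $Y_n$. Put $z_n=\bigvee\pi(Y_n)$. List $Y_{n+1}$, with repetitions, in $2^{n+2}$ terms. Replace each term outside $Y_n$ by a member of $Y_n$ that agrees with it below $l_n$. The result is a list of $Y_n$, so $\rho(z_n,z_{n+1})\le2^{-n}$. The limit of $(z_n)$ bounds $\pi(\bigcup_nY_n)$. Since $\bigcup_nY_n$ is dense in $X_{g,S}$ and the order is closed, the claim follows.

The set of $x\in X_g$ for which $S$ captures $n\mapsto x\uh l_n$ is covered by countably many sets $X_{g,S'}$, where $S'$ is obtained from $S$ by replacing finitely many terms with singletons. So by Theorem~\ref{thm:Bart}, $\pi(X_g)$ is a union of at most $\cof(\NN)$ bounded sets, and each of its subsets of size less than $\add(\NN)$ is a countable union of bounded sets. Finally, $\mathfrak d\le\cof(\NN)$ and $\add(\NN)\le\mathfrak b$ (see \cite{BJ}). Hence $\BS$ is a union of at most $\cof(\NN)$ sets $X_g$, and each subset of $\BS$ of size less than $\add(\NN)$ is covered by countably many of them. Both assertions follow.
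\end{proof}

\end{document}
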